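\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Gnp}{{\mathcal G}_{n,p}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exact asymptotics for subcritical bootstrap percolation]
{Exact asymptotics for subcritical bootstrap percolation on the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $r$-neighbor bootstrap percolation on the Erd\H{o}s--R\'enyi
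graph, started from a set of subcritical size. Angel and Kolesnik found the
large deviation rate function for the final number of infected vertices. We
determine the probabilities themselves, up to a factor $1+o(1)$, over the
same range of edge densities. This includes the probability of each
individual final size on the critical scale, and the probability that the
infection reaches almost the whole graph. Beyond a certain size a stretched
exponential factor appears, governed by the largest zero of the Airy
function. We also show that the lower bound for the smallest contagious set
given by the rate function is sharp, and is attained by a greedy algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation is a model of contagion that goes back to Chalupa,
Leath and Reich \cite{CLR79}. Fix $r\ge2$. A set $S_0$ of $a\ge r$ vertices
of the random graph $\Gnp$, chosen independently of the edges, is infected.
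The infection then passes to any vertex with $r$ or more infected neighbors,
for as long as this is possible. We write $I_*$ for the final infected set
and $T=|I_*|$. Throughout,
\begin{equation}\label{E_p}
p=((r-1)!/n)^{1/r}\vt^{1/r-1},\qquad 1\ll\vt\ll n,
\end{equation}
so that $p\vt\to0$ and $np\to\infty$.

The typical value of $T$ was found by Janson, {\L}uczak, Turova and Vallier
\cite{JLTV12}. Put $\alpha_r=(1-1/r)\alpha$ and suppose that
$a/\vt\to\alpha_r$. If $\alpha>1$, then $T/n\to1$ in probability. If
$\alpha<1$, then $T/\vt\to\varphi_\alpha$, the root in $[0,1)$ of
$\varphi-\varphi^r/r=\alpha_r$. Angel and Kolesnik obtained the large
deviations in the second case.

\begin{thm}[\cite{AK21} Theorem 3]\label{T_AK}
Let $a/\vt\to\alpha_r$ with $\alpha\in[0,1)$, and let
$\beta\in(\alpha_r,1]$. Then $\P(T\le\beta\vt)$, if $\beta<\varphi_\alpha$,
and $\P(T\ge\beta\vt)$, if $\beta>\varphi_\alpha$, are equal to
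$\exp[\vt\xi(\alpha,\beta)+o(\vt)]$, where
\begin{equation}\label{E_xi}
\xi(\alpha,\beta)=-\frac{\beta^r}r+
\begin{cases}
(\beta-\alpha_r)\big[1+\log\frac{\beta^r}{r(\beta-\alpha_r)}\big]
&\beta\le\alpha,\\[2pt]
\alpha/r-(r-2)(\beta-\alpha)+(r-1)\log(\beta^\beta/\alpha^{\alpha_r})
&\beta>\alpha.
\end{cases}
\end{equation}
\end{thm}

We replace the error factor $e^{o(\vt)}$ by $1+o(1)$, for point
probabilities as well as tails, in the whole range \eqref{E_p}. At this
precision the binomial probabilities of the model cannot in general be
replaced by their leading terms, so they appear in the statements.

\begin{defn}
Let $\pi_t=\P(\Bin(t,p)\ge r)$ and $\lambda_t=\pi_t-\pi_{t-1}$. For $t\ge r$
we have $\lambda_t=\binom{t-1}{r-1}p^r(1-p)^{t-r}$, and we put
\[
\eps_t=\log(\lambda_{t+1}/\lambda_t),\qquad
\delta_t=(2\eps_t)^{1/3},\qquad
d_t=1-(t-a)\lambda_t/\pi_t .
\]
The {\it tangent time} and the {\it critical time} are
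\[
t_0=\min\{t\ge a:d_t\le0\},\qquad
t_1=\min\{t\ge r:(n-t)\lambda_t\ge1-\pi_t\}.
\]
For $k\ge t_0$, let
\[
M_k=\frac{\pi_{t_0}^{t_0-a}}{(t_0-a)!}\prod_{t=t_0+1}^k(e\lambda_t),
\qquad
\sigma_k=\frac12\sum_{t=t_0+1}^k\delta_t^2 .
\]
\end{defn}

When $1\ll a\le t=O(\vt)$, we have $\delta_t\sim((2r-2)/t)^{1/3}$,
$t_0\sim ra/(r-1)$ and $t_1\sim\vt$. Thus $t_0$ and $t_1$ correspond to
$\beta=\alpha$ and $\beta=1$.

Let $-\omega=-2.338\ldots$ be the largest zero of the Airy function $\Ai$,
and $\gamma=1/\Ai'(-\omega)$. We also need Groeneboom's functions
\[
G(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{-isv}}{\Ai(iv)}\,dv,
\qquad g(s)=e^{s^3/3}G(s).
\]
They are continuous and positive, and by \cite[Corollary 3.4]{G89},
\begin{equation}\label{E_G}
g(s)\sim2s\quad\text{and}\quad G(-s)\sim\gamma e^{-\omega s}
\qquad\text{as }s\to\infty .
\end{equation}

Our main result is a local law. Here and below, $a$ and $k$ are arbitrary
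sequences of integers, depending on $n$, that satisfy the stated conditions.
In this sense the estimates are uniform.

\begin{thm}\label{T_local}
Let $p$ be as in \eqref{E_p}, and $1\ll a\le k=O(\vt)$. If $k\le t_0$, then
\begin{equation}\label{E_loc1}
\P(T=k)\sim\frac{\delta_k}2\,g(d_k/\delta_k)\,
\P(\Bin(n-a,\pi_k)=k-a).
\end{equation}
If $k\ge t_0$, then
\begin{equation}\label{E_loc2}
\P(T=k)\sim\frac{\delta_{t_0}}2\Big(\frac k{t_0}\Big)^{(r-4)/6}G(-\sigma_k)\,
\frac{(n-a)!}{(n-k)!}(1-\pi_k)^{n-k}M_k .
\end{equation}
If instead $a\ge r$ is fixed and $1\ll k=O(\vt)$, then \eqref{E_loc2} holds
with the right hand side multiplied by a constant
$\Gamma_{r,a}\in(0,\infty)$.
\end{thm}

We do not evaluate $\Gamma_{r,a}$. The second result gives the probability
that a subcritical set infects almost the whole graph.

\begin{thm}\label{T_esc}
Let $p$ be as in \eqref{E_p} and $r\le a=O(\vt)$. Suppose that
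$t_1-t_0\gg\vt^{2/3}$, as is the case if $\limsup a/\vt<1-1/r$. Fix
$\eta>0$. Then, for $(1+\eta)\vt\le k\le(1-\eta)n$,
\[
\P(T\ge k)\sim2\gamma\Big(\frac{\vt}{2r-2}\Big)^{2/3}\,\P(T=t_1),
\]
where $\P(T=t_1)$ is given by Theorem \ref{T_local}.
\end{thm}

Since $\P(T\ge k)=\sum_{k\le j<2\vt}\P(T=j)+\P(T\ge2\vt)$ for $k\le2\vt$,
the two theorems determine every probability in Theorem \ref{T_AK} up to a
factor $1+o(1)$. For $\beta<1$ the sums are asymptotically geometric.

\begin{cor}\label{C_tail}
Let $r\le a\le k$, where $a/\vt\to\alpha_r$ with $\alpha\in[0,1)$, and
$k/\vt\to\beta\in(0,1)$. Then $\P(T\le k)$, if $\beta<\varphi_\alpha$, and
$\P(T\ge k)$, if $\beta>\varphi_\alpha$, are asymptotic to
\[
\frac{\P(T=k)}{1-\exp(-|\partial_\beta\xi(\alpha,\beta)|)} .
\]
\end{cor}

When $\vt$ is not too large, the formulas take a closed form. Put
\[
\kappa_r=\tfrac32(2r-2)^{2/3}\omega,\qquad \chi_r=\tfrac16(r-2)(3r-1).
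\]

\begin{cor}\label{C_closed}
Suppose that $\vt^{r+1}\ll n$ and $1\ll a\le k=O(\vt)$. Define $\alpha$ and
$\beta$ by $a=\alpha_r\vt$ and $k=\beta\vt$, and $\xi$ by \eqref{E_xi}. If
$k-\alpha\vt\gg k^{2/3}$, then
\begin{multline*}
\P(T=k)\sim\frac{\gamma(2r-2)^{1/3}}2\sqrt{\frac r{2\pi}}\;
e^{(r-1)(\beta^{r-1}-1)/2}(\alpha/\beta)^{\chi_r}k^{-5/6}\\
\times\exp\big[\vt\xi(\alpha,\beta)
-\kappa_r(\beta^{1/3}-\alpha^{1/3})\vt^{1/3}\big].
\end{multline*}
If $1-\alpha\gg\vt^{-1/3}$, then for any fixed $\eta\in(0,1)$,
\[
\P(T\ge(1-\eta)n)\sim\frac{\gamma^2}{(2r-2)^{1/3}}\sqrt{\frac r{2\pi}}\;
\frac{\alpha^{\chi_r}}{\vt^{1/6}}
\exp\big[\vt\xi(\alpha,1)-\kappa_r(1-\alpha^{1/3})\vt^{1/3}\big].
\]
\end{cor}

\subsection{Heuristics}
Reveal the edges at the infected vertices one vertex at a time, and let $Z_t$
be the number of infected vertices still waiting after $t$ steps. Then $T$ is
the first zero of $Z$. The least-cost trajectory for $Z$ found in \cite{AK21}
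meets zero transversally if $\beta<\alpha$. Staying positive then costs only
a constant factor. This is the factor $d_k$ which \eqref{E_G} and
\eqref{E_loc1} give when $d_k\gg\delta_k$.

If $\beta>\alpha$, the trajectory touches zero at time $t_0$ and remains
there. The process itself must stay strictly positive. After tilting its steps
to have mean zero, it pays $e^{-\eps_tZ_t}$ at step $t$. The relevant operator
is therefore $\frac12\partial_x^2-\eps_tx$ on the half-line. Its top
eigenfunction is $\Ai(\delta_tx-\omega)$, with eigenvalue
$-\omega\delta_t^2/2$, and this suggests the factor $e^{-\omega\sigma_k}$. The
power of $k/t_0$ comes from the third moment of the steps and from the slow
change of $\delta_t$. One factor $\gamma$ is gained on arrival at $t_0$, and
another if the process leaves at $t_1$.

There are of order $\vt^{1/3}$ relaxation times between $t_0$ and $k$, so a
scaling limit is not enough to justify this picture. We use an energy
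inequality to bound the relative error at step $t$, after relaxation, by the
summable quantity $O(t^{-7/6})$.

\subsection{Related work}
Besides \cite{JLTV12,AK21}, exponential tail bounds for $T$ are proved by Kang
and Makai \cite{KM16}, sets of size $r$ are studied in \cite{AK18}, and
supercritical large deviations are treated by Torrisi, Garetto and Leonardi
\cite{TGL19}. As far as we know, Theorem \ref{T_AK} has not been sharpened
before.

The role of the Airy function for curved boundaries is well known. For
Brownian motion, see Groeneboom \cite{G89} and Ferrari and Spohn \cite{FS05}.
For random walks with an area tilt, see Ioffe, Shlosman and Velenik
\cite{ISV15} and Mallein \cite{M15}. Closest to our setting, Ott and Velenik
\cite{OV25} show that keeping a walk with $N$ i.i.d.\ steps above a concave
obstacle costs a factor $e^{-\Theta(N^{1/3})}$ beyond the large deviation
rate. The reduction to a walk in a linear potential, \eqref{E_rec} below, is
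the one they use. Approximate Airy solutions of recurrences were used in
enumeration by Elvey Price, Fang and Wallner \cite{EFW21}, who obtain
estimates up to constant factors. Maci\'a and Stufler \cite{MS26} combine such
solutions with a contraction estimate to count tree-child networks, including
the constant. Lemmas \ref{L_step} and \ref{L_relax} follow the same general
plan, for a different recurrence and with a different proof of contraction.

\subsection{Contagious sets}
A set is {\it contagious} if it infects the whole graph. Let $m(\Gnp,r)$ be
the least size of such a set. Feige, Krivelevich and Reichman \cite{FKR17}
showed that it has order $\vt/\log(n/\vt)$ when $\vt\gg\log^2n/\log\log n$. A
union bound based on Theorem \ref{T_AK} gives a lower bound with constant
$-\xi(0,1)=(r-1)^2/r$. This is \cite[Corollary 4]{AK21}, where $\vt$ is
normalized differently, and where it is suggested that the bound may be sharp
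at least for $\vt=O(\log n)$. We show that it is sharp whenever it tends to
infinity.

\begin{thm}\label{T_m}
Let $p$ be as in \eqref{E_p}, with $\log n\ll\vt\ll n$. With high probability,
\[
m(\Gnp,r)=(1+o(1))\,\frac{(r-1)^2}r\,\frac{\vt}{\log(n/\vt)} .
\]
A contagious set of this size is found in polynomial time, by starting with an
$r$-set that infects the most vertices and repeatedly adding a vertex that
increases the final infected set the most.
\end{thm}

As in \cite{FKR17}, the infection is spread through connected sets of vertices
that already have $r-1$ infected neighbors. To reach the sharp constant, we
let each new seed trigger several such sets at once. The proof, in Appendix
\ref{A_m}, does not use Theorems \ref{T_local} and \ref{T_esc}.

\section{Proof of Theorems \ref{T_local} and \ref{T_esc}}

\subsection{A walk in a potential}
We use the representation in \cite[Section 2]{JLTV12} (cf.\ \cite{ST85}). Let
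$Y_1,\dots,Y_{n-a}$ be i.i.d.\ with $\P(Y_i\le t)=\pi_t$, and
\[
Z_t=a-t+\#\{i:Y_i\le t\}.
\]
Then $T$ has the law of $\min\{t:Z_t=0\}$, and we identify the two.

For $r<t\le1/(4p)$, the sequence $\eps_t=\log\frac t{t-r+1}+\log(1-p)$ is
positive and decreasing, and
\begin{equation}\label{E_eps}
\eps_t=\frac{r-1}t[1+O(1/t+pt)],\qquad \delta_t^3=\Theta(1/t),\qquad
\frac{\delta_{t-1}}{\delta_t}=1+O(1/t).
\end{equation}
The ratio $\mu_t=\pi_t/\lambda_t$ satisfies $\mu_t=(t/r)[1+O(pt)]$ and
$\mu_{t+1}=e^{-\eps_t}\mu_t+1$. Hence $\mu_td_t=\mu_t-t+a$ has increments
$1/r-1+O(1/t+pt)$. For $1\ll a\le t=O(\vt)$, it follows that
$t_0\sim ra/(r-1)$ and
\begin{equation}\label{E_d}
d_t=(1+o(1))\eps_t(t_0-t)+O(1/t),\qquad d_{t+1}-d_t=O(1/t).
\end{equation}
Similarly, $(n-t)\lambda_t/(1-\pi_t)\sim(t/\vt)^{r-1}$ for $1\ll t=O(\vt)$,
and this quantity changes by a factor $1+O(1/t)$ at each step. So
$t_1\sim\vt$ and
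\begin{equation}\label{E_t1}
(n-t_1)\lambda_{t_1}/(1-\pi_{t_1})=1+O(1/\vt).
\end{equation}

For $t\ge a$ and $x\ge0$, let $W_t(x)$ be the sum of
$\prod_{s\le t}\lambda_s^{j_s}/j_s!$ over all $j_1,\dots,j_t\ge0$ such that
$a-s+j_1+\dots+j_s$ is positive for $s<t$ and equals $x$ for $s=t$. By the
multinomial formula, for $x\le n-t$,
\begin{equation}\label{E_W}
\P(T\ge t,\,Z_t=x)=\frac{(n-a)!}{(n-t-x)!}(1-\pi_t)^{n-t-x}\,W_t(x).
\end{equation}
Also $W_t(x)=Q_t(x)\pi_t^{t-a+x}/(t-a+x)!$, where $Q_t(x)\in[0,1]$ and, for
$x\le n-t$,
\[
Q_t(x)=\P(T\ge t\mid Z_t=x).
\]
Read backwards in time, this conditional probability is
\begin{equation}\label{E_Q}
Q_t(x)=\P(x+j-N_j>0\text{ for }1\le j\le t),
\end{equation}
where $N_j$ counts those of $t-a+x$ i.i.d.\ variables that are at most $j$,
and each variable equals $j$ with probability $\lambda_{t+1-j}/\pi_t$. The
constraints with $j>t-a$ hold automatically.

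Extend $M_t$ to all $t\ge a$ by the relation $M_t=e\lambda_tM_{t-1}$, and put
\[
w_t(x)=\frac{W_t(x)}{M_t\lambda_{t+1}^x}.
\]
Let $\zeta$ have the law of $\Poi(1)-1$. Thus $\zeta\ge-1$, $\E\zeta=0$ and
$\E\zeta^2=\E\zeta^3=1$. Splitting off $j_t$ in the definition of $W_t$ gives
\begin{equation}\label{E_rec}
w_t(x)=e^{-\eps_tx}\sum_{z\ge1}w_{t-1}(z)\P(\zeta=x-z),\qquad x\ge0.
\end{equation}
By \eqref{E_W},
\begin{equation}\label{E_PT}
\P(T=k)=Q_k(0)\P(\Bin(n-a,\pi_k)=k-a)
=w_k(0)\frac{(n-a)!}{(n-k)!}(1-\pi_k)^{n-k}M_k .
\end{equation}
We first find $w_t(x)$ for $x$ of order $1/\delta_t$, and then pass to $x=0$.

\subsection{Near the tangent time}
For a standard Brownian motion $B$, real $s$ and $y>0$, let
\[
\Phi(s,y)=\P(y+\sqrt2B_u+2su+u^2>0\text{ for all }u\ge0),\qquad
\Psi(s,y)=e^{sy-s^3/3}\Phi(s,y).
\]
Groeneboom \cite{G89} proved that $\Phi(s,y)/y\to g(s)$ as $y\downarrow0$.
(See also \cite[Theorem 3.1(i)]{GLT15}; our $(s,y)$ is
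$(2^{1/3}s,-4^{1/3}x)$ in the notation there.) Since $\Phi$ increases with
$s$ and $g$ is continuous,
\begin{equation}\label{E_slope}
\Psi(s+\eta,y)/y\to G(s)\qquad\text{as }\eta,y\downarrow0 .
\end{equation}

Let $A(y)=\gamma\Ai(y-\omega)$. Then $A>0$ on $(0,\infty)$, and
\[
A''=(y-\omega)A,\qquad A(0)=0,\qquad A'(0)=1,\qquad\int_0^\infty A^2=1 .
\]
The next two lemmas are proved in Appendix \ref{A_par}.

\begin{lem}\label{L_int}
For all $s$, we have $\int_0^\infty A(y)\Psi(s,y)\,dy=\gamma e^{\omega s}$.
\end{lem}

\begin{lem}\label{L_par}
Fix a sign $\pm$, a real $s$ and $c,C,y>0$. Let $\delta\to0$,
$\delta^2J\to\infty$ and $\delta x\to y$. Let $N_j$ count those of $m$ i.i.d.\
positive integer variables that are at most $j$, and put
$\nu_j=\E(N_j-N_{j-1})$. Suppose that
\begin{enumerate}
\item $\E N_J\le(1-c)m$;
\item $\nu_j\le C$ and $\pm(\nu_j-1)\ge c\delta^3j-C\delta$ for $j\le J$;
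\item $\pm(\nu_j-1)=s\delta+\delta^3j/2+o(\delta)$, uniformly for
$j=O(\delta^{-2})$.
\end{enumerate}
Then $\P(x\pm(N_j-j)>0\text{ for }1\le j\le J)\to\Phi(s,y)$.
\end{lem}

\begin{lem}\label{L_win}
Let $1\ll a=O(\vt)$, $\delta\sim\delta_{t_0}$ and
$\delta^2(t_0-t)/2\to s\in\mathbb R$. Then, for $y>0$,
\[
w_t(\lceil y/\delta\rceil)\to\Psi(s,y),\qquad
w_t(\lceil y/\delta\rceil)=O(e^{(s+1/2)y}),
\]
the second estimate being uniform in $y$. Moreover,
$w_t(0)\sim e^{-s^3/3}Q_t(0)$.
\end{lem}

\begin{proof}
Write $w_t=\bar w_tQ_t$, where
$\bar w_t(x)=\pi_t^{t-a+x}/[(t-a+x)!\,M_t\lambda_{t+1}^x]$. Then
$\bar w_{t_0}(0)=1$. For $u=t_0+O(\delta^{-2})$ we have $d_u=O(\delta)$, and
\[
\log\frac{\bar w_u(0)}{\bar w_{u-1}(0)}
=\log\frac{(1-1/\mu_u)^{-(u-a-1)}}{e(1-d_u)}
=-d_u-\log(1-d_u)+O(1/u)=\frac{d_u^2}2+O(\delta^3).
\]
Summing with the help of \eqref{E_d}, we get $\bar w_t(0)\to e^{-s^3/3}$.
Next,
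\[
\frac{\bar w_t(x+1)}{\bar w_t(x)}
=\frac{e^{-\eps_t}}{1-d_t}\cdot\frac{t-a}{t-a+x+1},
\qquad d_t=s\delta+o(\delta).
\]
Let $x=\lceil y/\delta\rceil$. It follows that
$\bar w_t(x)=O(e^{(s+1/2)y})$ uniformly, and that
$\bar w_t(x)\to e^{sy-s^3/3}$ for fixed $y$, since then $x^2\ll t-a$.

Finally, $Q_t(x)\to\Phi(s,y)$, by \eqref{E_Q} and Lemma \ref{L_par} with the
minus sign and $J=t-a$. Indeed, (1) holds since $\pi_a/\pi_t$ is bounded away
from $0$. Conditions (2) and (3) follow from \eqref{E_eps} and
\[
\nu_j=(1-d_t+x/\mu_t)\exp\Big(-\sum_{i=1}^{j-1}\eps_{t-i}\Big).\qedhere
\]
\end{proof}

\subsection{Beyond the tangent time}
We work in $\ell^2=\ell^2(\{1,2,\dots\})$. Restricted to $x\ge1$, equation
\eqref{E_rec} reads $w_t=K_tw_{t-1}$, where $K_t$ is a contraction of $\ell^2$
with nonnegative entries. Let $\psi_t\in\ell^2$ be the positive unit vector
proportional to $x\mapsto A(\delta_tx)$, and put
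$\rho_t=\ip{K_t\psi_{t-1}}{\psi_t}$. The key estimates are as follows; see
Appendix \ref{A_step}.

\begin{lem}\label{L_step}
Let $t\le1/(4p)$ exceed a sufficiently large constant, and $\delta=\delta_t$.
Then
\begin{equation}\label{E_rho}
\log\rho_t=-\omega\delta^2/2+\eps_t/6+O(\delta^4),\qquad
\|K_t^*\psi_t-\rho_t\psi_{t-1}\|=O(\delta^3),
\end{equation}
and, for all $f\in\ell^2$,
\begin{equation}\label{E_energy}
[1+(\omega+1)\delta^2]\,\|K_tf\|^2-\delta^2\ip{K_tf}{\psi_t}^2
\le[1+O(\delta^3)]\,\|f\|^2 .
\end{equation}
All constants depend only on $r$.
\end{lem}

\begin{lem}\label{L_relax}
Fix $R\ge1$, and let $\tau$ be sufficiently large in terms of $r$ and $R$. Let
$f_\tau\in\ell^2$, and $f_t=K_tf_{t-1}$ for $\tau<t\le1/(4p)$. Put
$c_t=\ip{f_t}{\psi_t}$ and $z_t=\|f_t/c_t-\psi_t\|^2$. If $c_\tau>0$ and
$z_\tau\le R$, then for all such $t$,
\[
c_t=[1+O(\tau^{-1/6})]\,c_\tau\prod_{u=\tau+1}^t\rho_u,\qquad
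z_t\le R\exp\Big(-\frac12\sum_{u=\tau+1}^t\delta_u^2\Big)+O(\delta_t),
\]
with constants that depend only on $r$ and $R$.
\end{lem}

\begin{proof}
Suppose inductively that $c_{t-1}>0$ and $z_{t-1}\le R+1$, and write
$\delta=\delta_t$. The vector $K_t^*\psi_t-\rho_t\psi_{t-1}$ is orthogonal to
$\psi_{t-1}$. Therefore, by \eqref{E_rho},
\begin{equation}\label{E_c}
c_t=\ip{f_{t-1}}{K_t^*\psi_t}
=\rho_tc_{t-1}[1+O(\delta^3\sqrt{z_{t-1}})]>0 .
\end{equation}
In particular, $c_{t-1}^2/c_t^2=1+\omega\delta^2+O(\delta^3)$. Apply
\eqref{E_energy} to $f_{t-1}$ and divide by $c_t^2$. As
$\|f_t\|^2=c_t^2(1+z_t)$, this gives
\[
(1+\omega\delta^2)(1+z_t)+\delta^2z_t
\le[1+\omega\delta^2+O(\delta^3)](1+z_{t-1}).
\]
Hence $z_t\le(1-\delta^2/2)z_{t-1}+C\delta^3$ for some $C=C(r,R)$. By
\eqref{E_eps}, $(1-\delta^2/2)\delta_{t-1}\le\delta-\delta^3/4$. So the claimed
bound on $z_t$, with $4C\delta_t$ as its last term, passes from $t-1$ to $t$.
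For large $\tau$ it implies $z_t\le R+1$, which closes the induction.

By this bound, the errors in \eqref{E_c} sum to at most a constant times
\[
\delta_\tau\sum_{t>\tau}\delta_t^2
\exp\Big(-\frac14\sum_{u=\tau+1}^{t-1}\delta_u^2\Big)
+\sum_{t>\tau}\delta_t^{7/2}=O(\tau^{-1/3})+O(\tau^{-1/6}).\qedhere
\]
\end{proof}

\begin{lem}\label{L_prof}
Let $t_0<t=O(\vt)$ with $\sigma_t\to\infty$, and let $\delta\sim\delta_t$. If
$a\to\infty$, then
\[
\frac{w_t(\lceil y/\delta\rceil)}{H_t}\to A(y)\ \text{ in }L^2(0,\infty),
\qquad\text{where }H_t=\gamma(t/t_0)^{(r-2)/6}e^{-\omega\sigma_t}.
\]
If $a\ge r$ is fixed, the same holds after multiplying $H_t$ by a positive
constant that depends only on $r$ and $a$.
\end{lem}

\begin{proof}
Define $c_t$ and $z_t$ as in Lemma \ref{L_relax}, with $f_t=w_t$. We must show
that $z_t\to0$ and $c_t\sqrt{\delta_t}\sim H_t$.

Let $a\to\infty$, and take $\tau=t_0+\lceil2\delta_{t_0}^{-2}\rceil$, so that
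$\sigma_\tau\to1$. By Lemma \ref{L_win} and dominated convergence,
$w_\tau(\lceil y/\delta_\tau\rceil)\to\Psi(-1,y)$ in $L^2$. By Lemma
\ref{L_int}, $c_\tau\sqrt{\delta_\tau}\to\gamma e^{-\omega}$, and so
$z_\tau=O(1)$. Lemma \ref{L_relax} and \eqref{E_rho} now give $z_t\to0$ and
\[
c_t\sqrt{\delta_t}\sim\gamma(\delta_t/\delta_\tau)^{1/2}
(\lambda_{t+1}/\lambda_{\tau+1})^{1/6}e^{-\omega\sigma_t}\sim H_t .
\]

Now let $a$ be fixed. For fixed $u>r$, the ratio $\mu_u$ decreases strictly to
$u/r$ as $p\downarrow0$. So $t_0=\lfloor ra/(r-1)\rfloor+1$ for large $n$. Fix
$\tau>t_0$ so large that Lemma \ref{L_relax} applies with $R=1$, and with the
factor $1+O(\tau^{-1/6})$ lying in $[1/2,2]$. The vectors $w_u$ do not change
when all $\lambda_s$ are multiplied by a constant, and
$\lambda_s/p^r\to\binom{s-1}{r-1}$. Also $w_u(x)\le C_u^{x+1}/x!$. Hence, for
fixed $u\ge\tau$, the vector $w_u$ converges in $\ell^2$ as $n\to\infty$, and
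the limit has positive entries. Likewise $\psi_u$, $\rho_u$ and $\delta_u$
converge. Put $\Pi_t=\prod_{u=\tau+1}^t\rho_u$.

Lemma \ref{L_relax} applies to both $w_\tau+\|w_\tau\|\psi_\tau$ and
$\|w_\tau\|\psi_\tau$. Subtracting, we see that $c_t/\Pi_t=O(1)$ and that
$\|w_t-c_t\psi_t\|/\Pi_t\to0$ as $t\to\infty$, uniformly in large $n$. Next,
choose constants $L$ and $b>0$ such that $f=\psi_\tau\1_{[1,L]}$ satisfies
$\|f\|^2\ge1/2$ and $w_\tau\ge bf$ for large $n$. The lemma applies to $f$, and
the $K_u$ have nonnegative entries, so $c_t/\Pi_t\ge b/4$. Therefore
$z_t\to0$, uniformly in large $n$.

We may thus apply the lemma to $w_{\tau'}$, for any large fixed $\tau'$. It
gives $c_t/\Pi_t=[1+O((\tau')^{-1/6})]c_{\tau'}/\Pi_{\tau'}$. Letting
$n\to\infty$ and then $\tau'\to\infty$, we find that $c_t/\Pi_t$ has a
positive limit that depends only on $r$ and $a$. Finally, the errors in
$\log\rho_u$ in \eqref{E_rho} are $O(u^{-4/3})$, and each converges as
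$n\to\infty$. So $\Pi_t\sqrt{\delta_t}/H_t$ also has such a limit.
\end{proof}

\subsection{The last steps}
Roughly, $w_k(0)$ is half the slope of $w_k$ near the origin.

\begin{lem}\label{L_last}
Let $k=O(\vt)$ with $k-a\gg k^{2/3}$, and put $\delta=\delta_k$. Let $H>0$,
possibly depending on $n$, and let $C,b$ be constants. Suppose that for each
fixed $\eta\in(0,1]$, with $j=\lceil2\eta\delta^{-2}\rceil$,
\[
w_{k-j}(\lceil y/\delta\rceil)/H\to F_\eta(y)\quad
\text{in }L^2((0,\infty),e^{-Cy}dy),
\]
where $0\le F_\eta(y)\le Ce^{Cy}$, and $F_\eta(y)/y\to b$ as
$\eta,y\downarrow0$. Then $w_k(0)/(\delta H)\to b/2$.
\end{lem}

\begin{proof}
Define functions on $\{0,1,\dots\}$ by $u_0=v_0=\1_{\{0\}}$ and
\[
u_{i+1}(x)=\1_{x\ge1}\E[e^{-\eps_{k-i}(x+\zeta)}u_i(x+\zeta)],\qquad
v_{i+1}(x)=\1_{x\ge1}\E v_i(x+\zeta).
\]
Then $0\le u_i\le v_i$, and $w_k(0)=\sum_{x\ge1}w_{k-j}(x)u_j(x)$ by
\eqref{E_rec}. Here $v_i(x)$ is the probability that a walk with steps
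$\zeta$, started from $x$, first hits $0$ at time $i$. By the hitting time
theorem, for $i\ge1$,
\begin{equation}\label{E_hit}
v_i(x)=\frac xi\,\P(\Poi(i)=i-x)
=\frac xi\,\P(\Poi(i)=i)\prod_{l=0}^{x-1}(1-l/i).
\end{equation}
In particular, $\sum_xxv_i(x)\le\operatorname{Var}(\Poi(i))/i=1$. It follows
that $\|v_{i+1}-u_{i+1}\|_1\le\|v_i-u_i\|_1+\eps_{k-i}$, and so
$\|v_j-u_j\|_1\le(1+o(1))\eta\delta$.

Let $\tilde u(y)=\delta^{-2}u_j(\lceil y/\delta\rceil)$, and define $\tilde v$
in the same way. Then $\int(\tilde v-\tilde u)\le\eta+o(1)$. By \eqref{E_hit},
for fixed $\eta$, the functions $\tilde v$ are dominated by a fixed Gaussian
function and converge pointwise to
\[
\phi_\eta(y)=\frac{y\,e^{-y^2/4\eta}}{\sqrt{2\pi}\,(2\eta)^{3/2}} .
\]
By the hypothesis and the Cauchy--Schwarz inequality,
$w_k(0)/(\delta H)=\int F_\eta\tilde u+o(1)$. Splitting
$\int F_\eta(\tilde v-\tilde u)$ at $y=1$, we obtain
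\[
\limsup_{n\to\infty}\Big|\frac{w_k(0)}{\delta H}-\int_0^\infty
F_\eta\phi_\eta\Big|\le Ce^C\eta+\int_1^\infty Ce^{Cy}\phi_\eta(y)\,dy .
\]
Let $\eta\downarrow0$. The right hand side tends to $0$. The measure
$y\phi_\eta(y)dy$ has mass $1/2$ and Gaussian tails on the scale $\sqrt\eta$,
so $\int F_\eta\phi_\eta\to b/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_local}]
First let $a\to\infty$. Passing to a subsequence, we may assume that
$\delta_{t_0}^2(t_0-k)/2\to s\in[-\infty,\infty]$. In each case we find
$Q_k(0)$ or $w_k(0)$, and conclude by \eqref{E_PT}.

Suppose that $s$ is finite. By Lemma \ref{L_win} and \eqref{E_slope}, Lemma
\ref{L_last} applies with $H=1$, $F_\eta=\Psi(s+\eta,\cdot)$ and $b=G(s)$.
Hence $w_k(0)\sim\delta_kG(s)/2$ and $Q_k(0)\sim\delta_kg(s)/2$. We have
$k\sim t_0$ and $d_k/\delta_k\to s$, and also $\sigma_k\to-s$ if $k\ge t_0$.
This proves \eqref{E_loc1} and \eqref{E_loc2} in this case.

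Suppose that $s=-\infty$, so that $\sigma_k\to\infty$. By Lemma \ref{L_prof},
Lemma \ref{L_last} applies with $H=H_k$, $F_\eta=e^{\omega\eta}A$ and $b=1$.
Thus
\begin{equation}\label{E_w0}
w_k(0)\sim\delta_kH_k/2 .
\end{equation}
Since $\delta_k\sim\delta_{t_0}(t_0/k)^{1/3}$, this and \eqref{E_G} give
\eqref{E_loc2}. If $a$ is fixed and $k\to\infty$, the same argument proves
\eqref{E_w0} with the modified $H_k$. It gives \eqref{E_loc2} up to a positive
constant, since $\delta_{t_0}$ and $k^{1/3}\delta_k$ converge.

Finally, suppose that $s=\infty$. Then $d_k\gg k^{-1/3}$ by \eqref{E_d}. In
view of \eqref{E_G}, it is enough to show that
\begin{equation}\label{E_ballot}
d_k\le Q_k(0)\le d_k+O(k^{-1/3}).
\end{equation}
This is clear for $k=a$, so let $m=k-a\ge1$. We use the ballot theorem of
Tak\'acs \cite{T67}: if $X_1,\dots,X_J$ are the partial sums of exchangeable
nonnegative integer variables, then
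\[
\P(X_j<j\text{ for }1\le j\le J)=\E(1-X_J/J)^+ .
\]
Let $N(q)$ count those of $m$ independent uniform points of $[0,1]$ that are
at most $q$. In \eqref{E_Q} we may take $N_j=N(q_j)$, where
$q_j=1-\pi_{k-j}/\pi_k$. Since $\lambda_t$ is nondecreasing for $t\le k$, we
have $q_j\le j/\mu_k$. Also $m<\mu_k$. The ballot theorem, with
$X_j=N(j/\mu_k)$ and $J=m$, gives $Q_k(0)\ge1-m/\mu_k=d_k$. For the other
direction, let $J=\lceil k^{2/3}\rceil$ and
$\theta=\lambda_{k-J+1}/\pi_k=[1-O(J/k)]/\mu_k$. Then $q_j\ge j\theta$ for
$j\le J$, and so
\[
Q_k(0)\le\E(1-N(J\theta)/J)^+\le1-m\theta+\sqrt{m\theta/J}
=d_k+O(k^{-1/3}).
\]
This proves \eqref{E_ballot}.
\end{proof}

\subsection{Leaving at the critical time}

\begin{proof}[Proof of Theorem \ref{T_esc}]
Passing to a subsequence, we may assume that $a$ is fixed or tends to
infinity. Write $t=t_1$, $\delta=\delta_t$ and $x=\lceil y/\delta\rceil$. By
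assumption $\sigma_t\to\infty$, so Lemma \ref{L_prof} and \eqref{E_w0} apply at
time $t$. By \eqref{E_W} and \eqref{E_w0},
\begin{equation}\label{E_ratio}
\frac{\P(T\ge k)}{\P(T=t)}\sim\frac2{\delta^2}\int_0^\infty
\frac{w_t(x)}{H_t}\,D(x)\,\P(T\ge k\mid T\ge t,Z_t=x)\,dy,
\end{equation}
where $D(x)=\prod_{i=0}^{x-1}[(n-t-i)\lambda_{t+1}/(1-\pi_t)]$, which vanishes
for $x>n-t$. By \eqref{E_t1}, $D(x)\le e^{O(x/\vt)}=O(e^{y/2})$, and
$D(x)\to1$ for fixed $y$.

We first control large $y$. For $0\le\theta\le1$, Young's inequality gives
\[
\|e^{(\theta+\eps_u)\,\cdot}K_uf\|\le\E(e^{\theta\zeta})\,
\|e^{\theta\,\cdot}f\|\le e^{\theta^2}\|e^{\theta\,\cdot}f\| .
\]
Iterate this over the last $j=\lceil2\delta^{-2}\rceil$ steps, starting from
$\theta=0$. The final value of $\theta$ lies in $[\delta,2\delta]$. Hence, by
Lemma \ref{L_prof},
\[
\|e^{\delta\,\cdot}w_t\|=O(\|w_{t-j}\|)=O(H_t\delta^{-1/2}).
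\]
That is, $e^yw_t(x)/H_t$ is bounded in $L^2(dy)$. So the range $y>L$
contributes $O(e^{-L/2})$ to the integral in \eqref{E_ratio}.

Next, we show that the conditional probability in \eqref{E_ratio} tends to
$\Phi(0,y)$ for fixed $y$. Under the conditioning, $Z_{t+j}=x+N_j-j$, where
$N_j$ counts those of the remaining $n-t-x$ variables $Y_i$ that are at most
$t+j$. By \eqref{E_t1},
\[
\nu_j=\frac{(n-t-x)\lambda_{t+j}}{1-\pi_t}
=[1+o(\delta)]\exp\Big(\sum_{i=0}^{j-1}\eps_{t+i}\Big).
\]
Lemma \ref{L_par}, with the plus sign and $s=0$, shows that $T>C\vt$ with
conditional probability tending to $\Phi(0,y)$, for every fixed $C>1$.

It remains to see that, for large $C$, a zero of $Z$ in $[C\vt,(1-\eta)n]$ has
conditional probability $o(1)$. The variable $N_{u-t}$ is nondecreasing in
$u$, is at most $Z_u+u$, and is binomial with mean $(1+o(1))n(\pi_u-\pi_t)$.
For $C\vt\le u\le1/p$ we have $n\pi_u=\Theta(u^r/\vt^{r-1})$, so the mean is
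at least $4u$ if $C$ is large. By Chebyshev's inequality, there is then a zero
in $[u,2u]$ with probability at most $1/u$. Summing over dyadic $u$ deals with
$[C\vt,1/p]$. For some $c>0$, with high probability $N_{u-t}>cn$ at
$u=\lfloor1/p\rfloor$. Since $np\to\infty$, with high probability
$N_{u-t}>(1-\eta)n$ at $u=\lfloor cn\rfloor$. This deals with the rest.

Altogether, by Lemmas \ref{L_prof} and \ref{L_int}, the integral in
\eqref{E_ratio} tends to $\int_0^\infty A(y)\Phi(0,y)dy=\gamma$. As
$\delta^3\sim(2r-2)/\vt$, the theorem follows.
\end{proof}

\appendix

\section{Technical results}

\subsection{Parabolic boundaries}\label{A_par}

\begin{proof}[Proof of Lemma \ref{L_int}]
Let $X_u=y+\sqrt2B_u$. Adding the drift $2(s+v)$ at times $v\le u$ has
Cameron--Martin density
\[
\exp\Big[(s+u)X_u-sy-\int_0^uX_v\,dv-\frac{(s+u)^3-s^3}3\Big].
\]
Hence, by the Markov property,
\[
\Psi(s,y)=\E\Big[e^{-\int_0^uX_vdv}\,\Psi(s+u,X_u);\ \min_{[0,u]}X>0\Big].
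\]
The Feynman--Kac kernel on the right is that of the Dirichlet semigroup of
$\partial_y^2-y$. It is symmetric and nonnegative, and it maps $A$ to
$e^{-\omega u}A$. By Tonelli's theorem,
$e^{-\omega s}\int_0^\infty A\Psi(s,\cdot)$ does not depend on $s$.

Now let $s\to\infty$. The identity
$\int_{\mathbb R}e^{sy}\Ai(y)dy=e^{s^3/3}$ and the boundedness of $\Ai$ give
$\int_1^\infty e^{sy}A(y)dy=\gamma e^{\omega s+s^3/3}+O(e^s)$. Since
$\Phi(s,y)\to1$ uniformly in $y\ge1$, the constant is $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_par}]
By (3), $\delta^2m\to\infty$. Fix a large $L$ and let
$j_0=\lfloor2L\delta^{-2}\rfloor$. The total variation distance between
$\Bin(m,q)$ and $\Poi(mq)$ is at most $q$, and $\E N_{j_0}/m\to0$. So there is
a coupling with a unit rate Poisson process $\mathcal P$ in which, with high
probability, $N_j=\mathcal P(\E N_j)$ for all $j\le j_0$. By (3) and Donsker's
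theorem, $\delta[x\pm(N_j-j)]$, at $j=\lfloor2u\delta^{-2}\rfloor$, converges
in law on $[0,L]$ to $y+\sqrt2B_u+2su+u^2$. The minimum of the limit is almost
surely nonzero. Thus the probability of staying positive until $j_0$ has a
limit, and this limit tends to $\Phi(s,y)$ as $L\to\infty$.

For $j_0\le j\le J$, condition (2) gives $\pm(\E N_j-j)\ge c\delta^3j^2/4$.
The process $(N_j-\E N_j)/(1-\E N_j/m)$ is a martingale, with variance $O(j)$
by (1) and (2). By Doob's inequality, for $i\ge j_0$, positivity fails for
some $j\le J$ in $[i,2i]$ with probability $O(\delta^{-6}i^{-3})$. The sum over
$i=j_0,2j_0,4j_0,\dots$ is $O(L^{-3})$.
\end{proof}

\subsection{One step of the recurrence}\label{A_step}

\begin{proof}[Proof of Lemma \ref{L_step}]
The function $A$ and its derivatives decay faster than exponentially. So
$\psi_t(x)=[1+O(\delta)]\sqrt\delta A(\delta x)$, where the first factor does
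not depend on $x$. By \eqref{E_eps}, $\|\psi_t-\psi_{t-1}\|=O(\delta^3)$. As
both are unit vectors, $\ip{\psi_t}{\psi_{t-1}}=1-O(\delta^6)$.

Let $A_\delta(y)=e^{-\delta^2y/2}A(y)$. Since $\zeta\ge-1$ and $A(0)=0$, the
operator $K_t^*$ maps $A(\delta x)$ exactly to
$\E A_\delta(\delta x+\delta\zeta)$. By Taylor's theorem, for $y\ge\delta$,
\begin{align*}
\E A_\delta(y+\delta\zeta)
&=A+\frac{\delta^2}2(A''-yA)+\frac{\delta^3}6A'''+O(\delta^4e^{-y})\\
&=\Big(1-\frac{\omega\delta^2}2\Big)A+\frac{\delta^3}6A'''
+O(\delta^4e^{-y}).
\end{align*}
Moreover, $\int_0^\infty AA'''=-\int_0^\infty A'A''=A'(0)^2/2=1/2$. Taking the
inner product with $\psi_{t-1}$, we find that
$\rho_t=1-\omega\delta^2/2+\delta^3/12+O(\delta^4)$. Both parts of
\eqref{E_rho} follow, as $\delta^3=2\eps_t$.

For \eqref{E_energy}, define functions on $\mathbb Z$ by
\[
\bar f(x)=\sum_{z\ge1}f(z)\P(\zeta=x-z),\qquad h(x)=e^{-\eps_tx}\bar f(x).
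\]
Both vanish for $x\le-1$, and $K_tf$ is the restriction of $h$ to $x\ge1$.
Write $\nabla h(x)=h(x+1)-h(x)$. With $q=|e^{i\theta}-1|^2$, we have
$|\E e^{i\theta\zeta}|^2=e^{-q}\le1/(1+q)$. So Parseval's identity gives
\[
\|\bar f\|^2+\|\nabla\bar f\|^2\le\|f\|^2 .
\]
Next, $\bar f(x)^2\ge(1+\delta^3x)h(x)^2$ and
$\|\nabla h\|\le\|\nabla\bar f\|+\eps_t\|f\|$. Therefore
\[
\|h\|^2+\mathcal D\le[1+O(\delta^3)]\|f\|^2,\qquad\text{where }
\mathcal D=\|\nabla h\|^2+\delta^3\sum_{x\ge0}(x+2)h(x)^2 .
\]
Since $\|K_tf\|\le\|h\|\le\|f\|$, it is enough to prove that
\begin{equation}\label{E_D}
\delta^{-2}\mathcal D\ge(\omega+1)\|h\|^2-\ip{K_tf}{\psi_t}^2
-O(\delta)\|h\|^2 .
\end{equation}
We may assume that $\|\nabla h\|\le2\delta\|h\|$, since otherwise \eqref{E_D}
follows from $\omega+1<4$.

Let $F$ be the piecewise linear function on $[0,\infty)$ with
$F(\delta(x+1))=\delta^{-1/2}h(x)$ for $x\ge-1$. Then $F(0)=0$. Bounding $F^2$
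on each piece by the linear interpolation of its end values, we get
$\int(F'^2+yF^2)\le\delta^{-2}\mathcal D$. The Dirichlet operator
$-\partial_y^2+y$ has discrete spectrum, given by the absolute values of the
zeros of $\Ai$. The first eigenfunction is $A$, and the second eigenvalue is
$4.087\ldots>\omega+1$. Hence
\[
\delta^{-2}\mathcal D\ge(\omega+1)\int F^2-\Big(\int FA\Big)^2 .
\]
The $L^2$ distance from $F$ to the step function
$\delta^{-1/2}h(\lfloor y/\delta\rfloor)$ is at most
$\|\nabla h\|\le2\delta\|h\|$. So $\int F^2=[1+O(\delta)]\|h\|^2$ and
$\int FA=\ip{K_tf}{\psi_t}+O(\delta)\|h\|$. This proves \eqref{E_D}.
\end{proof}

\subsection{Tails and closed forms}

\begin{proof}[Proof of Corollary \ref{C_tail}]
Let $j\ge a$ and $j/\vt\to x>0$. Put $\nu=x^{r-1}$ and
$\theta=\min\{1,r(1-\alpha_r/x)\}$. We compare Theorem \ref{T_local} at $j$
and $j+1$. By \eqref{E_G}, \eqref{E_eps} and \eqref{E_d}, the factors that
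involve $\delta$, $g$, $G$ and $k/t_0$ change by $1+o(1)$. Apart from these,
the ratio is $(n-j)e^{-\nu+o(1)}$ times
\[
\frac{\pi_{j+1}}{j+1-a}\Big(\frac{\pi_{j+1}}{\pi_j}\Big)^{j-a}
\quad\text{if }j<t_0,\qquad\text{or}\qquad
e\lambda_{j+1}\quad\text{if }j\ge t_0 .
\]
In both cases,
\[
\frac{\P(T=j+1)}{\P(T=j)}\to\frac{\nu e^{-\nu}}{\theta e^{-\theta}}
=\exp\partial_\beta\xi(\alpha,x),
\]
where the limit is $\infty$ if $x=\alpha_r$. The limit is greater than $1$ for
$x<\varphi_\alpha$, less than $1$ for $\varphi_\alpha<x<1$, and at most $1$
for $x\ge1$.

If $\beta<\varphi_\alpha$, then by compactness the ratios for $a\le j\le k$
exceed a constant greater than $1$. The claim follows by dominated
convergence. If $\beta>\varphi_\alpha$, the same argument evaluates the sum of
$\P(T=j)$ over $k\le j\le(1+\beta)\vt/2$. From there until $2\vt$ the ratios
are at most $1+o(1)$, so that $\P(T=j)\le e^{-\Omega(\vt)}\P(T=k)$. This
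applies in particular to $j=t_1$. By Theorem \ref{T_esc}, $\P(T\ge2\vt)$ is
therefore negligible as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_closed}]
Here $p\vt^2\to0$ and $\vt^2\ll n$. For $r\le t=O(\vt)$, both
$n\lambda_t\vt^{r-1}/t^{r-1}$ and $rn\pi_t\vt^{r-1}/t^r$ are equal to
$1-\binom r2/t+O(t^{-2})+o(1/\vt)$. Hence $t_0=\alpha\vt+O(1)$,
$t_1=\vt+O(1)$, and
\begin{gather*}
\frac{(n-a)!}{(n-k)!}(1-\pi_k)^{n-k}
\sim n^{k-a}\exp\Big[-\frac{\vt\beta^r}r+\frac{r-1}2\beta^{r-1}\Big],\\
\omega\sigma_k=\kappa_r(\beta^{1/3}-\alpha^{1/3})\vt^{1/3}+o(1).
\end{gather*}
By Stirling's formula,
\[
n^{k-a}M_k\sim\sqrt{\frac r{2\pi t_0}}\;e^{-(r-1)/2}
\Big(\frac k{t_0}\Big)^{-(r-1)^2/2}e^{E(t_0)},
\]
where
\[
E(t)=(t-a)\Big[1+\log\frac{t^r}{r\vt^{r-1}(t-a)}\Big]
+\int_t^k\Big[1+(r-1)\log\frac u\vt\Big]du .
\]
We have $E'(t)=\theta-1-\log\theta$ with $\theta=r(t-a)/t$, which is $o(1)$
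for $t=\alpha\vt+O(1)$. Thus
$E(t_0)=E(\alpha\vt)+o(1)=\vt[\xi(\alpha,\beta)+\beta^r/r]+o(1)$. Substituting
into \eqref{E_loc2} and using \eqref{E_G} gives the first formula, since
$(r-1)^2/2-(r-4)/6=\chi_r+5/6$. The second follows from the first at $k=t_1$,
Theorem \ref{T_esc} and $\partial_\beta\xi(\alpha,1)=0$.
\end{proof}

\subsection{Upper bound for $m(\Gnp,r)$}\label{A_m}
In this section, $\langle I\rangle$ is the set eventually infected by $I$, and
\[
L=\log(n/\vt),\qquad h=\vt/L,\qquad\Lambda(c)=c-1-\log c .
\]
We assume that $\log n\ll\vt\ll n$, so that $L,h\to\infty$. By \eqref{E_p},
$1/p=\Theta(\vt e^{L/r})$. Let $x_*=L^{-5/4}$ if $h\ge\sqrt L$, and
$x_*=h^{-2}$ otherwise. In both cases,
\[
x_*\ge L^{-5/4},\qquad x_*\vt\to\infty,\qquad\log(1/x_*)=o(h).
\]

\begin{lem}\label{L_greedy}
Fix $\eta\in(0,1)$ and put $c(x)=(1-\eta)\min\{x^{r-1},1\}$. With high
probability, for every set $I$ of size $x\vt$ with $x_*\le x\le10$, there is a
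vertex $v$ such that
\[
|\langle I\cup\{v\}\rangle|\ge|I|+(1-\eta)L/\Lambda(c(x)).
\]
\end{lem}

\begin{proof}
There are $e^{O(\vt L)}$ such sets. So it is enough to show that a given $I$
fails with probability at most $\exp(-\vt e^{\Omega(L)})$. Write $c=c(x)$. All
estimates below are uniform in $x$. We reveal edges in three rounds.

First, reveal the edges that meet $I$. The number of other vertices with at
least $r-1$ neighbors in $I$ is binomial, with mean
$(1+o(1))x^{r-1}/p=\vt e^{L/r+o(L)}$. By Chernoff's bound, outside an event of
the required probability, we can choose a set $V$ of $b=\lfloor c/p\rfloor$
such vertices.

Second, reveal the edges inside $V$. Let $K=4r$ and
$\ell=\lceil(1-\eta)L/(K\Lambda(c))\rceil$. Since
$\Omega(1)\le\Lambda(c)\le O(\log L)$, we have $\ell=O(L)$ and
$\ell\Lambda(c)=(1-\eta)L/K+o(L)$. The expected number of tree components of
order $\ell$ in the graph on $V$ is at least
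\[
\mu=\binom b\ell\ell^{\ell-2}p^{\ell-1}(1-p)^{\ell b}
=p^{-1}e^{-\ell\Lambda(c)+o(L)}=p^{-1}e^{-(1-\eta)L/K+o(L)} .
\]
The largest number of disjoint connected $\ell$-subsets of $V$ changes by at
most $1$ when the edges at one vertex are changed. By Azuma's inequality, it
is at least $\mu/2$, except with probability at most
$\exp(-\mu^2/8b)\le\exp(-\vt e^{L/2r})$. Choose $\lceil\mu/2\rceil$ such
subsets, and a root in each.

Third, reveal the edges from the roots to the $(1-o(1))n$ vertices outside
$I\cup V$. Independently, each of these vertices is adjacent to at least $K$
roots with probability $\Omega((p\mu)^K)=e^{-(1-\eta)L+o(L)}$. So some vertex
$v$ has this property, except with probability at most
$\exp(-\vt e^{\eta L+o(L)})$. Once $I$ is infected, a vertex of $V$ needs at
most one further infected neighbor. Hence $I\cup\{v\}$ infects $K$ of the
chosen subsets, which contain $K\ell\ge(1-\eta)L/\Lambda(c)$ vertices.
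\end{proof}

\begin{proof}[Proof of Theorem \ref{T_m}]
The lower bound is \cite[Corollary 4]{AK21}. For the upper bound, we follow
the greedy algorithm through three stages.

\smallskip\noindent
{\it Reaching size $x_*\vt$.} If $h\ge\sqrt L$, this takes at most
$r+\lceil x_*\vt\rceil=o(h)$ seeds. Otherwise we claim that some $r$-set
suffices. Let $k=\lceil x_*\vt\rceil=\lceil L/h\rceil$. In $W_k(0)$, with
$a=r$, keep only the term with $j_s=1$ for $r\le s<k$. By \eqref{E_W}, for
$n/2\le n'\le n$, a given $r$-set in ${\mathcal G}_{n',p}$ infects $k$
vertices with probability at least
\[
(1-\pi_k)^n\prod_{s=r}^{k-1}\frac{n\lambda_s}3
\ge e^{-O(k)}(k/\vt)^{(r-1)k}=e^{-O(k\log h)}=n^{-o(1)} .
\]
Test an $r$-set by revealing the edges at infected vertices, one vertex at a
time. If fewer than $k$ vertices are infected, delete them. No edge between
the remaining vertices has been revealed, so we can try again. With high
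probability, one of the first $\lceil\sqrt n\rceil$ trials succeeds.

\smallskip\noindent
{\it Reaching size $10\vt$.} Cover $[x_*,10]$ by $o(h)$ consecutive intervals
$[x,(1+\eta)x)$ with $x_*\le x\le10$. The function $\Lambda(c(\cdot))$ is
nonincreasing. By Lemma \ref{L_greedy}, the number of steps of this stage that
begin with an infected set of size in $[x\vt,(1+\eta)x\vt)$ is at most
\[
1+\frac{\eta x\vt\,\Lambda(c(x))}{(1-\eta)L}
\le1+\frac{1+\eta}{1-\eta}\,h\int_{x/(1+\eta)}^x\Lambda(c(u))\,du .
\]
So the stage uses at most
$o(h)+\frac{1+\eta}{1-\eta}h\int_0^{10}\Lambda(c(u))du$ seeds. As
$\eta\downarrow0$, the coefficient of $h$ tends to
\[
\int_0^1\Lambda(u^{r-1})\,du=\frac1r-1+(r-1)=\frac{(r-1)^2}r .
\]

\smallskip\noindent
{\it Finishing.} Let $d=np$ and $D=\lceil\sqrt d\rceil$. For suitable
constants $c_0,C>0$, the following statements hold with high probability.
\begin{enumerate}
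\item {\it Every set of size $\lceil10\vt\rceil$, together with some vertex,
infects at least $3/p$ vertices.} As in Lemma \ref{L_greedy}, except with
probability $e^{-\Omega(1/p)}$, there are $b=\lceil9/p\rceil$ other vertices
with at least $r-1$ neighbors in the set. If they span no component of order
at least $b/3$, they can be split into two parts of size at least $b/3$ with
no edge in between. This has probability at most
$2^be^{-2pb^2/9}\le e^{-b}$. A union bound applies, as $1/p\gg\vt L$.

\item {\it Every set of size $\lceil3/p\rceil$ infects at least $c_0n$
vertices.} Each other vertex has $r$ neighbors in the set with probability
bounded away from $0$. So each of the $e^{o(n)}$ sets fails with probability
$e^{-\Omega(n)}$.

\item {\it Every set of size $\lceil c_0n\rceil$ infects all but at most $C/p$
vertices.} Each other vertex has fewer than $r$ neighbors in the set with
probability at most $e^{-c_0d/2}$. So the statement fails with probability at
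most $4^ne^{-c_0Cn/2}$.

\item {\it Every set of size $1\le u\le C/p$ spans fewer than $Du$ edges.} The
expected number of exceptions of size $u$ is at most
\[
\Big[\frac{en}u\Big(\frac{eup}{2D}\Big)^D\Big]^u
\le\Big[\frac{e^2d}{2D}\Big(\frac{eC}{2D}\Big)^{D-1}\Big]^u=o(1)^u .
\]
\end{enumerate}
By (1)--(3), after one more greedy step the uninfected set $U$ has size at
most $C/p$. Its vertices have fewer than $r$ neighbors outside $U$. So by (4),
at least half of them have degree at most $4D+r\le d/2$. The expected number
of such vertices in $\Gnp$ is $ne^{-\Omega(d)}$. This is $o(h)$, since
$h=ne^{-L}/L$ and $d=\Theta(e^{(1-1/r)L})\gg L$. Thus, with high probability,
$|U|=o(h)$, and $o(h)$ further seeds complete the infection.
\end{proof}

\end{document}
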